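\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand\Ex{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Normal{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cL{{\mathcal L}}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{d}{\to}}
\newcommand\bra[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of central limit theorems for Gaussian and Laguerre beta ensembles and their processes at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nakano, Trinh and Trinh showed that in Gaussian beta ensembles with $\beta = 2c/N$, the linear statistics of primitives of associated Hermite polynomials are asymptotically independent and Gaussian. They obtained this from limit theorems for beta Dyson's Brownian motions. We prove it directly, by an integration by parts and an induction on the degree of a joint moment. The proof needs no law of large numbers, no a priori estimate and no differential equation for the polynomials. The theorem for processes follows from the one for ensembles, and the same argument covers the Laguerre case.
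\end{abstract}

\section{Introduction}

The Gaussian beta ensemble of size $N$ and parameter $\beta>0$ is the law of $N$ points on the line with density
\begin{equation}\label{GbE}
	\rho(\lambda) \propto \prod_{i<j} |\lambda_j - \lambda_i|^{\beta} \prod_{l=1}^N e^{-\lambda_l^2/2}.
\end{equation}
Only symmetric functions of the points will occur, so it does not matter whether they are ordered. Throughout the paper, $c>0$ is fixed and $\beta = 2c/N$. In this high temperature regime, the empirical distribution $L_N = N^{-1}\sum_i \delta_{\lambda_i}$ converges to the orthogonality measure $\nu_c$ of the associated Hermite polynomials \cite{ABG, DS, NT}. These polynomials, studied in \cite{AW}, are given by
\begin{equation}\label{Hermite}
	p_{-1} = 0, \quad p_0 = 1, \quad p_{n+1} = x p_n - (n+c) p_{n-1}, \quad (n \ge 0).
\end{equation}
Writing $\bra{\mu, f} = \int f d\mu$, we have
\begin{equation}\label{orth}
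	\bra{\nu_c, p_m p_n} = \delta_{mn} h_n, \quad h_n = (c+1) \cdots (c+n), \quad (h_0 = 1).
\end{equation}
This is all that we need to know about the probability measure $\nu_c$.

Gaussian fluctuations of $L_N$ have been established by several methods: martingales built from the tridiagonal model \cite{NT}, transfer operators \cite{MM}, inversion of a master operator \cite{DM}, and Bessel generating functions \cite{Xu}. Recursions for the limiting covariances of monomials were found in \cite{Spohn, FM}. Nakano, Trinh and Trinh \cite{NTT} diagonalized the covariance by studying beta Dyson's Brownian motions, that is, the ordered solution of
\begin{equation}\label{Dyson}
	d\lambda_i(t) = db_i(t) + \frac\beta2 \sum_{j : j \neq i} \frac{dt}{\lambda_i(t) - \lambda_j(t)}, \quad \lambda_i(0) = 0, \quad (i = 1, \dots, N),
\end{equation}
driven by independent standard Brownian motions $b_i$. The aim of this paper is to give a short proof of their result, which at time $t=1$ reads as follows.

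\begin{theorem}[{\cite[Theorem 1.1]{NTT}}]\label{thm:main}
Let $P_n$ be a primitive of $p_n$, and let $\xi_0, \xi_1, \dots$ be independent random variables with $\xi_n \sim \Normal(0, h_n/(n+1))$. Then for every $K$, as $N \to \infty$,
\[
	\Big\{ \sqrt N \big( \bra{L_N, P_n} - \bra{\nu_c, P_n} \big) \Big\}_{n=0}^K \dto \{\xi_n\}_{n=0}^K.
\]
\end{theorem}

We also prove the full statement for processes (Theorem~\ref{thm:process}) and the Laguerre analogues (Theorem~\ref{thm:Laguerre}).

The proof in \cite{NTT} first establishes a law of large numbers and then a central limit theorem for the moment processes of \eqref{Dyson}. It then shows, by computations with the three-term recurrence, that $p_n$ solves a second order integro-differential equation. We replace these three steps by one induction, based on two observations. First, integration by parts expresses a joint moment of the statistics through joint moments of lower total degree, and this is true of the error terms too. Hence nothing has to be estimated beforehand. Second, if the integration by parts is applied to the factor of \emph{smallest} degree, the terms with unknown coefficients vanish in the limit by the induction hypothesis. Hence these coefficients never have to be computed.

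The tools themselves are well known. Integration by parts, in the form of loop equations, was used for fluctuations of beta ensembles by Johansson \cite{Johansson}. It is used to compute higher moments in \cite{BL, Guionnet}, and at high temperature in \cite{FM}. Viewing linear statistics as approximate eigenfunctions of the generator is the approach of \cite{LLW, HL}. For the processes, the choice of test functions and the use of It\^o's formula with the martingale central limit theorem are taken from \cite{NTT}, which credits the choice of orthogonal polynomials to \cite{Cabanal}. Our contribution is the induction in Proposition~\ref{prop:moments}, and the deduction of the dynamical result from the static one.

Section 2 treats the Gaussian case, first for the ensemble and then for the process. Section 3 treats the Laguerre case.

\section{Gaussian case}

For a polynomial $f$, let $f[x,y] = (f(x) - f(y))/(x-y)$. This is a symmetric polynomial of total degree less than $\deg f$, and $f[x,x] = f'(x)$.

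\subsection{The limiting measure}

The following identity is equivalent to the moment recursion in \cite{DS}. The relation \eqref{lowering} in its proof also appears in \cite{NTT}.

\begin{lemma}\label{lem:limit}
For every polynomial $f$,
\[
	\bra{\nu_c, xf - f'} = c \iint f[x,y] \, d\nu_c(x) d\nu_c(y).
\]
\end{lemma}

\begin{proof}
Put $Df(x) = f'(x) + c\int f[x,y] d\nu_c(y)$. Since $(xf)[x,y] = x f[x,y] + f(y)$, we have $D(xf) = xDf + f + c\bra{\nu_c, f}$. We claim that
\begin{equation}\label{lowering}
	Dp_n = (n+c) p_{n-1}.
\end{equation}
This is clear for $n = 0, 1$. For $n \ge 1$ we have $\bra{\nu_c, p_n} = 0$, so by induction
\[
	Dp_{n+1} = p_n + (n+c)\big(xp_{n-1} - (n-1+c)p_{n-2}\big) = (n+1+c)p_n.
\]
Thus $xp_n - Dp_n = p_{n+1}$ has mean zero under $\nu_c$ for all $n \ge 0$. The lemma follows by linearity.
\end{proof}

\subsection{Central limit theorem for the ensemble}

Set $\eps = N^{-1/2}$, and define the signed measure $X$ and the statistics $X_n$ by
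\[
	L_N = \nu_c + \eps X, \qquad X_n = \bra{X, P_n}.
\]
Since $X$ has total mass zero, for a polynomial $F$ of degree at most $d$ the variable $\bra{X, F}$ is a linear combination of $X_0, \dots, X_{d-1}$, with coefficients independent of $N$.

Give $X_n$ the \emph{weight} $n+1 = \deg P_n$. The weight of a monomial $\Phi = X_{n_1} \cdots X_{n_k}$ is the sum of the weights of its factors. We write $\Phi(\xi) = \xi_{n_1} \cdots \xi_{n_k}$, and $\partial_m \Phi$ for the formal derivative of $\Phi$ with respect to $X_m$. Let $\cP_w$ consist of the linear combinations of monomials of weight at most $w$ whose coefficients are fixed polynomials in $\eps$. Finally, let
\begin{equation}\label{Z}
	Z_n = - \frac{\eps}{\rho} \sum_{i=1}^N \frac{\partial}{\partial \lambda_i} \big( p_n(\lambda_i) \rho \big).
\end{equation}

\begin{lemma}\label{lem:ibp}
\begin{itemize}
\item[\rm(i)] There are constants $a_{nm}$, independent of $N$, and $W_n \in \cP_n$ such that
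\[
	Z_n = (n+1) X_n + \sum_{m<n} a_{nm} X_m + \eps W_n.
\]
\item[\rm(ii)] For each monomial $\Phi$ of weight $w$, there is $\Psi \in \cP_{n+w}$ such that
\[
	\Ex[Z_n \Phi] = h_n \Ex[\partial_n \Phi] + \eps \Ex[\Psi].
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Symmetrizing in $i$ and $j$ and using $\beta = 2c/N$, we get for any polynomial $f$
\begin{equation}\label{sym}
	\beta \sum_{i \neq j} \frac{f(\lambda_i)}{\lambda_i - \lambda_j} = cN \iint f[x,y] \, dL_N dL_N - c \bra{L_N, f'}.
\end{equation}
Carrying out the differentiation in \eqref{Z} therefore gives
\[
	Z_n = \frac1\eps \Big( \bra{L_N, xp_n - p_n'} - c \iint p_n[x,y] \, dL_N dL_N \Big) + c \eps \bra{L_N, p_n'}.
\]
Substitute $L_N = \nu_c + \eps X$. The term of order $1/\eps$ vanishes by Lemma~\ref{lem:limit}. What remains is $\bra{X, F_n} + \eps W_n$, where
\begin{align*}
	F_n &= xp_n - p_n' - 2c \int p_n[x,y] \, d\nu_c(y), \\
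	W_n &= c \bra{\nu_c + \eps X, p_n'} - c \iint p_n[x,y] \, dX dX \in \cP_n.
\end{align*}
Both $F_n$ and $(n+1)P_n$ are monic of degree $n+1$, so their difference has degree at most $n$. This proves (i).

(ii) Since $\beta > 0$, the density $\rho$ is absolutely continuous in each variable, and its partial derivatives are integrable against polynomials on $\R^N$. We may thus integrate by parts. As $\partial X_m / \partial \lambda_i = \eps p_m(\lambda_i)$,
\[
	\Ex[Z_n \Phi] = \eps \sum_{i} \Ex \Big[ p_n(\lambda_i) \frac{\partial \Phi}{\partial \lambda_i} \Big] = \sum_m \Ex \big[ \bra{L_N, p_n p_m} \, \partial_m \Phi \big].
\]
By \eqref{orth}, $\bra{L_N, p_n p_m} = \delta_{mn} h_n + \eps \bra{X, p_n p_m}$. Hence (ii) holds with $\Psi = \sum_m \bra{X, p_n p_m} \partial_m \Phi$, whose terms have weight at most $(n + m) + (w - m - 1) \le n+w$.
\end{proof}

\begin{proposition}\label{prop:moments}
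For every monomial $\Theta$ in $X_0, X_1, \dots$,
\[
	\Ex[\Theta] = \Ex[\Theta(\xi)] + O(\eps).
\]
\end{proposition}

\begin{proof}
The two parts of Lemma~\ref{lem:ibp} give, for any $n$ and any monomial $\Phi$,
\begin{equation}\label{key}
	(n+1) \Ex[X_n \Phi] = h_n \Ex[\partial_n \Phi] - \sum_{m<n} a_{nm} \Ex[X_m \Phi] + \eps \Ex[\Psi - W_n \Phi].
\end{equation}
Every monomial on the right has smaller weight than $X_n \Phi$.

We use induction on the weight of $\Theta$, the case $\Theta = 1$ being trivial. Write $\Theta = X_n \Phi$, where $n$ is the \emph{smallest} index occurring in $\Theta$, and apply the induction hypothesis to the right side of \eqref{key}. The last term is $O(\eps)$. For $m < n$, the centered variable $\xi_m$ is independent of $\Phi(\xi)$, so $\Ex[X_m \Phi] = O(\eps)$. Therefore
\[
	\Ex[X_n \Phi] = \frac{h_n}{n+1} \Ex[(\partial_n \Phi)(\xi)] + O(\eps) = \Ex[\xi_n \Phi(\xi)] + O(\eps),
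\]
where the last equality is Gaussian integration by parts in $\xi_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:main}]
All joint moments of $(X_0, \dots, X_K)$ converge to those of the Gaussian vector $(\xi_0, \dots, \xi_K)$. The method of moments completes the proof.
\end{proof}

\subsection{Central limit theorem for the process}

We use the same basic facts about the model as \cite{NTT}. For every $\beta > 0$, the system \eqref{Dyson} has a unique ordered strong solution, whose coordinates are distinct at almost every time \cite{CL}. For each $t>0$, the vector $\lambda(t)/\sqrt t$ is distributed as the ordered ensemble \eqref{GbE} \cite{RV}.

We also need the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. Suppose that $M^{(N)}$ are continuous $\R^d$-valued local martingales starting at $0$, and that for each $t$ their cross-variation matrices converge in probability to $C(t)$, where $C$ is continuous and non-random. Then $M^{(N)}$ converges in distribution in $C([0,T]; \R^d)$ to the centered Gaussian process with covariance $C(s \wedge t)$.

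Let $\mu_t^{(N)} = N^{-1} \sum_i \delta_{\lambda_i(t)}$, and let $\mu_t$ be the image of $\nu_c$ under $x \mapsto \sqrt t x$. Since $p_n$ has the parity of $n$, we can choose $P_n$ to be even or odd. Then $\tilde P_n(t,x) = t^{(n+1)/2} P_n(x/\sqrt t)$ is a polynomial in $t$ and $x$. Put
\[
	\tilde X_n(t) = \sqrt N \, \bra{\mu_t^{(N)} - \mu_t, \tilde P_n(t, \cdot)}.
\]

\begin{theorem}[\cite{NTT}]\label{thm:process}
For every $K$ and $T>0$, the processes $\{\tilde X_n\}_{n=0}^K$ converge in distribution in $C([0,T]; \R^{K+1})$ to independent centered Gaussian processes $\{\tilde \eta_n\}_{n=0}^K$ with
\[
	\Ex[\tilde \eta_n(s) \tilde \eta_n(t)] = \frac{h_n}{n+1} (s \wedge t)^{n+1}.
\]
\end{theorem}

\begin{proof}
Take $\Phi = X_m$ with $m<n$ in \eqref{key} and let $N \to \infty$. Proposition~\ref{prop:moments} gives $a_{nm} \Ex[\xi_m^2] = 0$, so $a_{nm} = 0$. Thus
\begin{equation}\label{eigen}
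	Z_n = (n+1) X_n + \eps W_n.
\end{equation}
The same proposition shows that each element of $\cP_w$ has second moment bounded in $N$.

Now regard $X_n$, $Z_n$, $W_n$ and $\bra{X, F}$ as functions of $\lambda \in \R^N$. Then $\tilde X_n(t) = G(t, \lambda(t))$, where $G(t, \lambda) = t^{(n+1)/2} X_n(\lambda / \sqrt t)$. The function $G$ is a polynomial vanishing at the origin, because the odd moments of $\nu_c$ are zero. Let $\cL$ be the generator of \eqref{Dyson}. By \eqref{Z},
\[
	2 \cL X_n - \lambda \cdot \nabla X_n = \rho^{-1} \operatorname{div} (\rho \nabla X_n) = -Z_n.
\]
Together with scaling and \eqref{eigen}, this yields
\[
	(\partial_t + \cL) G = \tfrac12 t^{(n-1)/2} \big( (n+1) X_n - Z_n \big)(\lambda / \sqrt t) = - \tfrac\eps2 t^{(n-1)/2} W_n(\lambda/\sqrt t).
\]
Write $\bar \lambda(s) = \lambda(s)/\sqrt s$. By It\^o's formula,
\begin{align*}
	\tilde X_n(t) &= M_n(t) - \frac\eps2 \int_0^t s^{(n-1)/2} W_n(\bar \lambda(s)) \, ds, \\
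	M_n(t) &= \eps \sum_{i} \int_0^t s^{n/2} p_n(\bar \lambda_i(s)) \, db_i(s).
\end{align*}
Since $\bar \lambda(s)$ has the law \eqref{GbE} for every $s>0$, we get
\[
	\Ex \sup_{t \le T} |\tilde X_n(t) - M_n(t)| \le \eps \, \frac{T^{(n+1)/2}}{n+1} \, \Ex|W_n| = O(\eps).
\]
For the same reason,
\[
	[M_m, M_n](t) = \int_0^t s^{(m+n)/2} \Big( \delta_{mn} h_n + \eps \bra{X, p_m p_n}(\bar \lambda(s)) \Big) ds \to \delta_{mn} h_n \frac{t^{n+1}}{n+1}
\]
in $L^1$. By the martingale central limit theorem, $\{M_n\}_{n=0}^K$ converges to $\{\tilde \eta_n\}_{n=0}^K$, and hence so does $\{\tilde X_n\}_{n=0}^K$.
\end{proof}

The limit theorems for moment processes, which are the starting point in \cite{NTT}, now follow by a change of basis.

\begin{corollary}\label{cor:moment}
Define $\kappa_{kn}$ by $kx^{k-1} = \sum_{n<k} \kappa_{kn} p_n$. Then, in $C([0,T])$ and jointly for finitely many $k$,
\[
	\sqrt N \, \bra{\mu_t^{(N)} - \mu_t, x^k} \dto \sum_{n<k} \kappa_{kn} t^{(k-1-n)/2} \tilde \eta_n(t).
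\]
In particular, $\bra{\mu_t^{(N)}, x^k} \to \bra{\mu_t, x^k}$ uniformly on $[0,T]$, in probability.
\end{corollary}

\begin{proof}
The left side equals $\sum_{n<k} \kappa_{kn} t^{(k-1-n)/2} \tilde X_n(t)$, so the continuous mapping theorem applies.
\end{proof}

\section{Laguerre case}

In this section the symbols $\rho$, $p_n$, $h_n$ and $Z_n$ are given new meanings, and the notation built on them changes accordingly. Fix $\alpha>0$. The beta Laguerre ensemble has density
\begin{equation}\label{LbE}
	\rho(\lambda) \propto \prod_{i<j} |\lambda_j - \lambda_i|^\beta \prod_{l=1}^N \lambda_l^{\alpha - 1} e^{-\lambda_l}, \quad \lambda \in (0, \infty)^N.
\end{equation}
For $\alpha > 1/2$, the beta Laguerre process is the square of a radial Dunkl process of type B. It solves
\begin{equation}\label{Lprocess}
	d\lambda_i = \sqrt{2\lambda_i} \, db_i + \Big( \alpha + \beta \sum_{j : j \neq i} \frac{\lambda_i}{\lambda_i - \lambda_j} \Big) dt, \quad \lambda_i(0) = 0.
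\end{equation}
Its coordinates are distinct at almost every time, and $\lambda(t)/t$ is distributed as the ordered ensemble \eqref{LbE} for $t>0$ \cite{Demni, RV}.

Let $\gamma_0 = 0$, and for $n \ge 0$ let $\gamma_{2n+1} = \alpha + c + n$ and $\gamma_{2n+2} = c + n + 1$. The limiting measure $\nu_{\alpha,c}$ is the spectral measure of the Jacobi matrix with diagonal entries $\gamma_{2n} + \gamma_{2n+1}$ and off-diagonal entries $\sqrt{\gamma_{2n+1} \gamma_{2n+2}}$, $n \ge 0$. It is determined by its moments, by Carleman's criterion. Define associated Laguerre polynomials by $p_{-1} = 0$, $p_0 = 1$ and
\[
	p_{n+1} = (x - \alpha - 2c - 2n - 1) p_n - (\alpha + c + n)(c + n) p_{n-1},
\]
and put
\[
	h_n = \gamma_1 \cdots \gamma_{2n+1} = (\alpha + c) \prod_{i=1}^n (c+i)(\alpha + c + i).
\]
As before, $P_n$ is a primitive of $p_n$. Let $\tilde P_n(t,x) = t^{n+1} P_n(x/t)$, let $\mu_t^{(N)}$ be the empirical measure of \eqref{Lprocess}, and let $\mu_t$ be the image of $\nu_{\alpha,c}$ under $x \mapsto tx$.

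\begin{theorem}\label{thm:Laguerre}
\begin{itemize}
\item[\rm(i)] For $\alpha > 0$, the variables $X_n = \sqrt N \bra{L_N - \nu_{\alpha,c}, P_n}$, $0 \le n \le K$, converge jointly, in distribution and in moments, to independent centered Gaussian variables with variances $h_n/(n+1)$.
\item[\rm(ii)] For $\alpha > 1/2$, the processes $\tilde X_n(t) = \sqrt N \bra{\mu_t^{(N)} - \mu_t, \tilde P_n(t, \cdot)}$, $0 \le n \le K$, converge in distribution in $C([0,T]; \R^{K+1})$ to independent centered Gaussian processes with covariances $h_n (s \wedge t)^{2n+2}/(n+1)$.
\end{itemize}
\end{theorem}

In \cite{NTT} both parts are obtained for $\alpha > 1/2$. Our proof of (i) does not involve the process, so it needs no such restriction.

We first prove the counterparts of \eqref{orth} and Lemma~\ref{lem:limit}. The substitution $x = u^2$ used here is classical \cite[Chapter I]{Chihara} and also appears in \cite{NTT}.

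\begin{lemma}\label{lem:Llimit}
We have $\bra{\nu_{\alpha,c}, x p_m p_n} = \delta_{mn} h_n$, and for every polynomial $f$,
\[
	\bra{\nu_{\alpha,c}, xf - \alpha f - xf'} = c \iint (xf)[x,y] \, d\nu_{\alpha,c}(x) d\nu_{\alpha,c}(y).
\]
\end{lemma}

\begin{proof}
Define $r_k(u)$ by $r_0 = 1$ and $r_{k+1} = u r_k - \gamma_k r_{k-1}$, with $r_k = 0$ for $k<0$. Then $r_k$ has the parity of $k$. By Favard's theorem, there is a symmetric probability measure $\hat \nu$ with $\bra{\hat \nu, r_k r_l} = \delta_{kl} \gamma_1 \cdots \gamma_k$. Applying the recurrence twice gives
\[
	u^2 r_k = r_{k+2} + (\gamma_k + \gamma_{k+1}) r_k + \gamma_{k-1} \gamma_k r_{k-2}.
\]
For even $k$, this shows that $\nu_{\alpha,c}$ is the image of $\hat \nu$ under $u \mapsto u^2$. For odd $k$, it shows that $r_{2n+1}(u) = u p_n(u^2)$. The first assertion follows.

For the second, put
\[
	D\phi(u) = \tfrac12 \phi'(u) + (\alpha - \tfrac12) \phi[u,-u] + c \int \phi[u,v] \, d\hat \nu(v).
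\]
Since $(u\phi)[u,v] = u\phi[u,v] + \phi(v)$, we have
\[
	D(u r_k) - u Dr_k = \big( \tfrac12 + (-1)^k (\alpha - \tfrac12) + c \delta_{k0} \big) r_k = (\gamma_{k+1} - \gamma_k) r_k.
\]
As in \eqref{lowering}, induction gives $Dr_k = \gamma_k r_{k-1}$. Hence $ur_k - Dr_k = r_{k+1}$, and $\bra{\hat \nu, u\phi - D\phi} = 0$ for all polynomials $\phi$. Now take $\phi(u) = u f(u^2)$ and write $x = u^2$. The first two terms of $D\phi$ add up to $\alpha f(x) + x f'(x)$. In the third term, use the symmetry of $\hat \nu$ and the identity $\frac12 (\phi[u,v] + \phi[u,-v]) = (xf)[u^2, v^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:Laguerre}]
(i) The proof of Proposition~\ref{prop:moments} uses only Lemma~\ref{lem:ibp}. So it suffices to check that lemma, with $L_N = \nu_{\alpha,c} + \eps X$ and
\[
	Z_n = - \frac\eps\rho \sum_{i=1}^N \frac{\partial}{\partial \lambda_i} \big( \lambda_i p_n(\lambda_i) \rho \big).
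\]
Let $g = xp_n$. By \eqref{sym},
\[
	Z_n = \frac1\eps \Big( \bra{L_N, g - \alpha p_n - xp_n'} - c \iint g[x,y] \, dL_N dL_N \Big) + c \eps \bra{L_N, g'}.
\]
After we substitute for $L_N$, the term of order $1/\eps$ vanishes by Lemma~\ref{lem:Llimit}. Apart from $g$, which is monic of degree $n+1$, all polynomials in this formula have degree at most $n$. This gives Lemma~\ref{lem:ibp}(i) as before.

Since $\alpha>0$, the function $\lambda_i \rho$ vanishes at $\lambda_i = 0$. Integration by parts therefore has no boundary term, and
\[
	\Ex[Z_n \Phi] = \sum_m \Ex \big[ \bra{L_N, x p_n p_m} \partial_m \Phi \big] = h_n \Ex[\partial_n \Phi] + \eps \sum_m \Ex \big[ \bra{X, x p_n p_m} \partial_m \Phi \big].
\]
The terms of the last sum have weight at most $(n+m+1) + (w-m-1) = n+w$. This is Lemma~\ref{lem:ibp}(ii).

(ii) The identity \eqref{eigen} follows from \eqref{key} exactly as before. The generator $\cL$ of \eqref{Lprocess} satisfies $\cL X_n - \lambda \cdot \nabla X_n = -Z_n$. Apply It\^o's formula to the polynomial $t^{n+1} X_n(\lambda/t)$. With $\bar \lambda(s) = \lambda(s)/s$, we obtain
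\[
	\tilde X_n(t) = \eps \sum_i \int_0^t \sqrt{2 \lambda_i(s)} \, s^n p_n(\bar \lambda_i(s)) \, db_i(s) - \eps \int_0^t s^n W_n(\bar \lambda(s)) \, ds.
\]
Since $\bar \lambda(s)$ has the law \eqref{LbE}, the supremum of the absolute value of the last term on $[0,T]$ has mean $O(\eps)$. The cross-variations of the stochastic integrals are
\[
	2 \int_0^t s^{m+n+1} \Big( \delta_{mn} h_n + \eps \bra{X, x p_m p_n}(\bar \lambda(s)) \Big) ds,
\]
and they converge in $L^1$ to $\delta_{mn} h_n t^{2n+2}/(n+1)$. The martingale central limit theorem completes the proof.
\end{proof}

The law of large numbers and the central limit theorem for the Laguerre moment processes follow as in Corollary~\ref{cor:moment}, with $t^{k-1-n}$ in place of $t^{(k-1-n)/2}$.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{ABG} R.~Allez, J.-P.~Bouchaud and A.~Guionnet, Invariant beta ensembles and the Gauss--Wigner crossover, \emph{Phys. Rev. Lett.} \textbf{109} (2012), 094102.

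\bibitem{AW} R.~Askey and J.~Wimp, Associated Laguerre and Hermite polynomials, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{96} (1984), 15--37.

\bibitem{BL} F.~Bekerman and A.~Lodhia, Mesoscopic central limit theorem for general $\beta$-ensembles, arXiv:1605.05206.

\bibitem{Cabanal} T.~Cabanal-Duvillard, Fluctuations de la loi empirique de grandes matrices al\'eatoires, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{37} (2001), 373--402.

\bibitem{CL} E.~C\'epa and D.~L\'epingle, Diffusing particles with electrostatic repulsion, \emph{Probab. Theory Related Fields} \textbf{107} (1997), 429--449.

\bibitem{Chihara} T.~S.~Chihara, \emph{An Introduction to Orthogonal Polynomials}, Gordon and Breach, 1978.

\bibitem{Demni} N.~Demni, Radial Dunkl processes: existence and uniqueness, hitting time, beta processes and random matrices, arXiv preprint (2007).

\bibitem{DS} T.~K.~Duy and T.~Shirai, The mean spectral measures of random Jacobi matrices related to Gaussian beta ensembles, \emph{Electron. Commun. Probab.} \textbf{20} (2015), no.~68.

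\bibitem{DM} C.~Dworaczek Guera and R.~Memin, CLT for real $\beta$-ensembles at high temperature, arXiv:2301.05516.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FM} P.~J.~Forrester and G.~Mazzuca, The classical $\beta$-ensembles with $\beta$ proportional to $1/N$: from loop equations to Dyson's disordered chain, arXiv:2102.09201.

\bibitem{Guionnet} A.~Guionnet, \emph{Asymptotics of Random Matrices and Related Models: The Uses of Dyson--Schwinger Equations}, CBMS Regional Conference Series in Mathematics 130, Amer. Math. Soc., 2019.

\bibitem{HL} A.~Hardy and G.~Lambert, CLT for circular beta-ensembles at high temperature, arXiv:1909.01142.

\bibitem{Johansson} K.~Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} \textbf{91} (1998), 151--204.

\bibitem{LLW} G.~Lambert, M.~Ledoux and C.~Webb, Quantitative normal approximation of linear statistics of $\beta$-ensembles, arXiv:1706.10251.

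\bibitem{MM} G.~Mazzuca and R.~Memin, CLT for $\beta$ ensembles at high-temperature, and for integrable systems: a transfer operator approach, arXiv:2304.10323.

\bibitem{NTT} F.~Nakano, H.~D.~Trinh and K.~D.~Trinh, Limit theorems for moment processes of beta Dyson's Brownian motions and beta Laguerre processes, arXiv:2103.09980.

\bibitem{NT} F.~Nakano and K.~D.~Trinh, Gaussian beta ensembles at high temperature: eigenvalue fluctuations and bulk statistics, \emph{J. Stat. Phys.} \textbf{173} (2018), 295--321.

\bibitem{RV} M.~R\"osler and M.~Voit, Markov processes related with Dunkl operators, \emph{Adv. in Appl. Math.} \textbf{21} (1998), 575--643.

\bibitem{Spohn} H.~Spohn, Ballistic space-time correlators of the classical Toda lattice, arXiv:1911.10825.

\bibitem{Xu} J.~Xu, Central limit theorem for continuous $N$-particle systems in fixed- and high-temperature: single level, arXiv:2610.27166.

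\end{thebibliography}
\end{footnotesize}

\end{document}
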